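\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\sf Proof.}\rm}{\hspace*{\fill}$\Box$\vspace{1ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Explicit Increments for Shellsort\\ with Nearly Optimal Average-Case Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, deterministically and in time $2^{O((\log\log n)^2)}$, an
increment sequence with which Shellsort sorts $n$ keys in
$O(n\log n\,(\log\log n)^2)$ comparisons on average (uniform distribution).
No sequence computable in deterministic polynomial time was known to improve on
Pratt's $\Theta(n\log^2 n)$. The increments are not monotone.

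Additional Key Words and Phrases: Sorting, Shellsort, average-case complexity,
derandomization, explicit constructions.
\end{abstract}

\section{Introduction}

Which increments make Shellsort \cite{Sh59} fast on a random list? It has
recently been shown that increments with average cost $O(n\log n)$ exist, but
the proofs do not tell us what they are. Among sequences that can be computed
efficiently without random bits, the best proved average has remained that of
Pratt's sequence \cite{Pr72}. We give one whose average is optimal up to a
factor $(\log\log n)^2$.

An {\em $h$-chain} of a list consists of the positions in one residue class
modulo $h$. An {\em $h$-pass} applies insertion sort to every $h$-chain, and
leaves the list {\em $h$-sorted}. Shellsort performs the passes named by a fixed
sequence of increments that ends in $1$. As in \cite{JLV00}, the increments may
come in any order. Pratt's increments $2^i3^j$ cost $\Theta(n\log^2n)$ on every
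input.\footnote{Logarithms are binary.} In the worst case little can be gained,
since every sequence needs $\Omega(n(\log n/\log\log n)^2)$ comparisons on some
input \cite{PPS92,Po93}. The average case was analyzed for two passes by Knuth
\cite{Kn73}, and for three by Yao \cite{Yao80} and by Janson and Knuth
\cite{JK97}. Jiang, Li and Vit\'anyi \cite{JLV00} proved that $p$ passes cost
$\Omega(pn^{1+1/p})$ on average. Like Sedgewick \cite{Se96}, they asked whether
$O(n\log n)$ can be attained. Du and Wan \cite{DW26} and, independently, Pang
\cite{Pa26a} showed that it can. They draw decreasing increments at random and
bound the expected cost for each fixed input, so a good sequence exists by
averaging. Du and Wan find one by a randomized polynomial-time algorithm. The
fastest deterministic construction, also due to Pang \cite{Pa26b}, takes time
$\exp(n^{2/3+o(1)})$. The worst-case lower bound explains the difficulty. No
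fixed sequence is good for all inputs, so the analysis of a fixed sequence has
to exploit the randomness of the input, even in late passes when the list is
almost sorted.

\bigskip
{\noindent\bf Results:}
The main result is Theorem~\ref{theo.main}. A deterministic algorithm, running
in time $2^{O((\log\log n)^2)}$, produces increments whose average cost is
$O(n\log n\,(\log\log n)^2)$. It rests on Theorem~\ref{theo.disp}, which bounds
the displacement of the keys throughout the computation. We fall short of the
random sequences of \cite{DW26,Pa26a} in two respects: we lose the factor
$(\log\log n)^2$, and our increments do not decrease monotonically.

The principal increments are products of primes of polylogarithmic size, kept in
a queue. Incerpi and Sedgewick \cite{IS85} used products of this kind for the
worst case. Passing from one principal increment to the next averages the
numbers of small keys in the chains, up to rounding errors, and we must show
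that these errors cancel. Errors in unrelated chains cancel because they are
independent and unbiased. To keep them so, we carry a supply of unexamined input
bits through the whole computation. Errors in related chains are strongly
dependent. We express the variance of their sum as the probability that an
integer generated by a branching process is divisible by certain primes, and we
choose the primes to make this probability small.

Several tools are borrowed. The bookkeeping by thresholds and displacement
follows \cite{Pa26a,Pa26b}. The separation of averaging from rounding is
standard in load balancing \cite{RSW98}, where random inputs have also been used
to randomize the roundings \cite{FSV10}. We also use small generating sets of
cyclic groups \cite{AR94}, the extraction of a Bernoulli part from an integer
random variable \cite{Mc79}, and the fingerprinting idea of \cite{KR87}.

\section{The Increments}

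Throughout, $n$ is large, $\ell=\log n$ and $\lambda=\log\log n$. A quantity is
{\em moderate} if it is at most $2^{O(\lambda^2)}$, and {\em negligible} if its
modulus is at most $\exp(-\Omega(\ell^2))$. All implied constants are absolute.
We write $e(x)=\exp(2\pi i x)$, and $\|x\|$ for the distance from $x$ to the
nearest integer.

Positions and ranks start at $0$. The {\em displacement} $F$ of a list is the
sum over all keys of the distance between position and rank. We use three known
facts about a list of $n$ keys.
\begin{enumerate}
\item[(F1)] A $g$-sorted list is still $g$-sorted after any pass
\cite[Section 5.2.1]{Kn73}.
\item[(F2)] An $h$-pass does not increase $F$, and makes at most $n+2F/h$
comparisons \cite[Lemma 2.2]{Pa26a}.
\item[(F3)] On a list that is $2h$-sorted and $3h$-sorted, an $h$-pass makes
$O(n)$ comparisons \cite{Pr72}.
\end{enumerate}

Replace the $T$ smallest keys by $1$ and the others by $0$. Extend this bit
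array to all integer positions, with $1$'s on the left and $0$'s on the right. A
pass moves the $1$'s of each chain to the left. Hence passes are monotone maps
on such arrays, commute with shifts, and preserve $T$. Let $\err$ be the number
of positions in which the array differs from the sorted one. Summing $\err$ over
$T=0,\ldots,n$ gives $F$.

Suppose the array is $h$-sorted. The {\em count} $N(v)$ is the number of $1$'s
at nonnegative positions congruent to $v$ modulo $h$. The {\em front} $Y(v)$ is
the first position of that chain holding a $0$. Thus $Y(v)=v+hN(v)$ for
$0\le v<h$. Put $Z(v)=Y(v)-(h-1)/2$; its average over $v$ is $T$. The fronts of
the sorted array lie in $[T,T+h-1]$, so
\begin{equation}\label{eq.err}
\err\le \avg_v|Z(v)-T|+h/2 .
\end{equation}

The first lemma replaces one long pass by a few cheap ones.

\begin{lemma}\label{lem.inner}
Let $2\le A\le R$, with $R$ a power of two. In time polynomial in $A$ and
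$\log R$ one can compute $O(\log A\log R)$ increments, ending in $1$, that sort
every $A$-sorted list of $\nu$ keys and displacement $F$ with
$O(\log A\,(\nu\log R+F/R))$ comparisons.
\end{lemma}

\begin{proof}
Say that $s$ {\em hits} $j$ if $\|js/A\|\ge1/4$. Each $j\not\equiv0\pmod A$ is
hit by at least a third of the residues $s$. Choose $d=\lceil8\log A\rceil$
residues greedily, each time minimizing $\sum_j2^{-c_j}$, where $c_j$ counts the
hits on $j$ so far. Each choice multiplies this sum by at most $5/6$. So at the
end $c_j\ge d\log(6/5)-\log A\ge d/8$ for all $j\not\equiv 0$. Let $S$ be the
chosen multiset. By Parseval's identity, every function $f$ on $\mathbb Z_A$
satisfies $\avg_{s\in S}\avg_v|f(v+s)-f(v)|^2\ge\frac14\avg_v|f(v)-\bar f|^2$,
where $\bar f$ is the mean of $f$. Applying this to the indicators of the level
sets of $f$ and integrating over the levels gives
\begin{equation}\label{eq.poin}
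\avg_v|f(v)-\bar f|\le8\,\avg_{s\in S}\avg_v|f(v+s)-f(v)| .
\end{equation}

Let $m_0$ be the least power of two that is at least $A$. For
$m=R,R/2,\ldots,m_0$ perform a batch of passes: for each $s\in S$ use an
increment $\gamma\in[m,2m)$ congruent to $s$ modulo $A$. Then use the numbers
$2^i3^j\le m_0$ in decreasing order.

After batch $m$, fix $T$ and consider the fronts modulo $A$. By (F1), each
$\gamma$ of the batch satisfies $Y(v+\gamma)-Y(v)\le\gamma$. These differences
have mean zero, so their mean modulus is at most $2\gamma\le4m$. Now
(\ref{eq.poin}) and (\ref{eq.err}) give $\err\le33m$, and the displacement is at
most $33\nu m$. By (F2), a pass of the first batch costs at most $\nu+2F/R$, and
a pass of a later batch costs $O(\nu)$. The final passes cost $O(\nu)$ each: by
(F2) when the increment exceeds $m_0/3$, and by (F3) otherwise.
\end{proof}

By Chebyshev's estimate and the pigeonhole principle, there is an integer
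$b\in[\ell^{10},2\ell^{10}]$ such that $[b,(1+1/\ell)b]$ contains at least
$\ell^8$ primes. Call these primes the {\em pool}. We maintain a first-in
first-out queue of pool primes, and no prime enters it twice. The product of the
primes in the queue after step $t$ is the {\em principal increment} $h_t$.

In step $0$ the queue is filled with pool primes, as many as possible subject to
$h_0\le n/b^3$. Then $n/h_0\le2b^4$, and the number of these {\em initial}
primes is $\ell/\log b-O(1)$. Later steps are of two kinds.
\begin{itemize}
\item An {\em ordinary} step removes the two oldest primes and appends a new one.
\item A {\em closing} step removes the three oldest primes and appends nothing.
\end{itemize}
Let $A_t$ be the product of the primes removed in step $t$. Let $B_t$ be the
prime appended, or $1$ if there is none. Thus $h_t=h_{t-1}B_t/A_t$.

The steps are grouped into {\em epochs}. Suppose that $m$ ordinary steps have
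been made and that the queue holds $K\ge5$ primes. The next epoch consists of
\[
J=\min\{\lfloor m/10\rfloor+1,\ \lfloor(K-3)/2\rfloor\}
\]
ordinary steps followed by one closing step. An epoch therefore removes only
primes that were present when it began. When $K\le4$, a last step empties the
queue, so the last principal increment is $1$.

Each epoch either multiplies $m$ by at least $1.1$ or halves $K$, so there are
$O(\lambda)$ epochs. There are at most $\ell/\log b$ ordinary steps. Since the
pool is narrow, we have
\begin{equation}\label{eq.crit}
\tfrac12\le\prod A_r/B_{r'}^2\le2
\end{equation}
for every product of at most $\ell/\log b$ factors in which $r$ and $r'$ are
ordinary steps.

It remains to choose the new primes. Number the ordinary steps of an epoch
$1,\ldots,J$; the numbers $A_1,\ldots,A_J$ are known when it begins. For $t<J$,
an integer vector $M=(M_1,\ldots,M_{t+1})$ and $1\le i\le t$, put
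\begin{equation}\label{eq.D}
D_i(M)=\sum_{r=i}^{t+1}M_r\,A_i\cdots A_{r-1}\,B_{r+1}\cdots B_{t+1}.
\end{equation}
Let $z=\lceil500\log b\rceil$.

\begin{lemma}\label{lem.primes}
In moderate time one can choose unused pool primes $B_1,\ldots,B_J$ with the
following property. If $t<J$, $M_{t+1}\ne0$ and $\sum_r|M_r|\le z$, then there
are no $z$ consecutive indices $i\le t$ with $B_i\mid D_i(M)$.
\end{lemma}

\begin{proof}
A {\em threat} consists of such a $t$, such an $M$, and a window of $z$
consecutive indices. There are at most $J^2(2J+1)^z\le\ell^{z+2}$ threats.
Choose the primes in the order $B_J,\ldots,B_1$. The number $D_i(M)$ involves
only primes $B_r$ with $r>i$, so it is known when $B_i$ is chosen. It is
nonzero, because modulo $B_{t+1}$ it equals $M_{t+1}A_i\cdots A_t$. Its modulus
is at most $n^3$, so it has at most $\ell$ divisors in the pool. At least
$\ell^7$ pool primes are unused, and thus at most a fraction $\ell^{-6}$ of them
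divide it.

Give a threat weight $0$ once some $B_i$ in its window has failed to divide
$D_i(M)$. Otherwise give it weight $\ell^{-6j}$, where $j$ is the number of
primes in its window still to be chosen. The total weight starts below $1$. By
averaging, some choice of the next prime does not increase it, and we find one
by trial. At the end all weights are $0$ or $1$, so all are $0$.
\end{proof}

We can now state the increment sequence. Let $R=2^{\lceil C\lambda^2\rceil}$,
where $C$ is a sufficiently large absolute constant. For each step $t$ in turn,
take the increments of Lemma~\ref{lem.inner} for $A=A_t$ and multiply them by
$h_t$. For step $0$ use $A=\lceil n/h_0\rceil$. Increments of size at least $n$
do nothing and are omitted.

All increments of step $t$ are multiples of $h_t$, and the last one is $h_t$.
Hence {\em step $t$ has the same effect on the list as a single $h_t$-pass},
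whatever the value of $R$.

\section{The Upper Bound}

\begin{theorem}\label{theo.disp}
Let $F_t$ be the displacement after step $t$. For a uniformly random input
permutation, $\E F_t\le2^{O(\lambda^2)}\,nh_t$ for every $t$.
\end{theorem}

The proof occupies the next four subsections. Let the keys be independent and
uniform in $[0,1]$, and mark by $1$ those that are at most $\tau$. The number
$T$ of marked keys is independent of the ranks, and
$\int_0^1\Pr[T=k]\,d\tau=1/(n+1)$ for every $k$. Therefore
\begin{equation}\label{eq.int}
\E F_t=(n+1)\int_0^1\E\,\err_t\;d\tau ,
\end{equation}
where $\err_t$ refers to the bit array after step $t$. Reversing both positions
and values exchanges $\tau$ and $1-\tau$. So we fix $0<\tau\le1/2$, and the
input bits are independent with mean $\tau$.

\subsection{Averaging and rounding}

A {\em node} at time $t$ is a residue class modulo $h_t$. Its count and fronts
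after step $t$ are written $N_t,Y_t,Z_t$. Abbreviate $h=h_{t-1}$, $A=A_t$,
$B=B_t$. The {\em parents} of a node $v$ at time $t$ are the $A$ nodes $w$ at
time $t-1$ with $w\equiv v\pmod{h/A}$. The chains $w$ and $v$ meet in a residue
class $\rho$ modulo $hB=h_tA$. Before step $t$, the first $0$ in this class is
at position
\[
U(w,v)=Y_{t-1}(w)+ha ,
\]
where $a\in\{0,\ldots,B-1\}$ is determined by $U(w,v)\equiv v\pmod B$. Take
$0\le v<h_t$. The classes $\rho$ have least nonnegative members $v+jh_t$,
$0\le j<A$, and class $\rho$ contributes $(U-v-jh_t)/(h_tA)$ to $N_t(v)$.
Summing gives
\begin{equation}\label{eq.front}
Y_t(v)=\frac1A\sum_wU(w,v)-\frac{h_t(A-1)}2 .
\end{equation}

Regard all functions on nodes as functions of an integer $v$ modulo the product
of all the primes used. Let $\Av_g$ be the operator that averages over residue
classes modulo $g$; then $\Av_g\Av_{g'}=\Av_{\gcd(g,g')}$. Define the
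{\em rounding error} $\varepsilon_t(v)=a-(B-1)/2$, where $a$ is as above with
$w=v\bmod h$. It depends only on $v\bmod hB$. For fixed $v\bmod h$, it has mean
zero over $v\bmod B$. Equation (\ref{eq.front}) becomes
$Z_t=\Av_{h_t}(Z_{t-1}+h_{t-1}\varepsilon_t)$.

Fix times $s<u$, and put $g_t=\gcd(h_t,h_u)$. A prime that has left the queue
never returns, so iteration gives
\begin{equation}\label{eq.lin}
Z_u-T=(\Av_{g_s}Z_s-T)+\sum_t h_t\,\Av_{g_tB_{t+1}}\varepsilon_{t+1}.
\end{equation}
The sum is over those $t$ with $s\le t<u$ for which step $t+1$ is ordinary and
$B_{t+1}\mid h_u$. The first term vanishes if $g_s=1$.

Consider an index $t$ in this sum, or $t=s$ when $g_s>1$. All primes appended in
steps $t+1,\ldots,u$ are then still in the queue at time $u$. Hence $h_t/g_t$
and $h_u/g_t$ are the products of the $A_r$ and of the $B_r$ over these steps.
By (\ref{eq.crit}), and since there are only $O(\lambda)$ steps that are not
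ordinary,
\begin{equation}\label{eq.scale}
h_tg_t/h_u^2=\prod_{t<r\le u}A_r/B_r^2\quad\mbox{is moderate.}
\end{equation}

For a random function $f$, write $\|f\|_2^2=\E\avg_v|f(v)|^2$. Let $\Phi_t(v)$
be the expected number of parents $w$ of $v$ whose front $Y_{t-1}(w)$ lies in
chain $v$.

\begin{claim}\label{cl.basic}
{\rm(a)} If $g\mid h_t$, then $\|\Av_gZ_t-T\|_2\le\sqrt{gn\tau}+2g$.

{\rm(b)} $|\Phi_t(v)-A_t/B_t|\le1$.
\end{claim}

\begin{proof}
Let $p_i$ be the probability that position $i$ holds a $1$ at a given time. The
extended input stochastically dominates its shift to the left. Passes are
monotone and commute with shifts, so $p_i$ is nonincreasing in $i$.

(a) Let $N(v)$ be the count of class $v$ modulo $g$. For $0\le v<g$ we have
$\Av_gZ_t(v)=v+gN(v)-(g-1)/2$. Monotonicity of $p_i$ gives
$|\E N(v)-\E T/g|\le1$. Changing one input bit changes the array at time $t$ in
exactly one position. It therefore moves the vector $(N(v)-T/g)_v$ by Euclidean
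distance at most $1$. By the Efron--Stein inequality \cite{ES81}, the variances
of the coordinates of this vector sum to at most $n\tau$. This proves (a).

(b) At time $t-1$, position $i$ is a front with probability
$p_{i-h}-p_i=\sum_{i-h\le x<i}(p_x-p_{x+1})$. Sum over $i\equiv v\pmod{h_t}$.
Each $x$ occurs $\lfloor h/h_t\rfloor$ or $\lceil h/h_t\rceil$ times, and the
nonnegative numbers $p_x-p_{x+1}$ sum to $1$.
\end{proof}

\subsection{Cancellation within an epoch}

An epoch has a {\em smooth start}, conditionally on some information, if the
counts at its beginning are conditionally independent and each is a constant
plus a binomial variable with at least $b^3$ trials and success probability
$1/16$. In this subsection we work conditionally in such an epoch, and we count
time from its beginning. The characteristic function of an initial count has
modulus at most $\exp(-b^3\|\xi\|^2/4)$ at frequency $\xi$.

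Put $y_t=Y_t/h_t$ and $G_t=h_0/(A_1\cdots A_t)$. The front $Y_t(v)$ depends only
on the initial counts of the nodes congruent to $v$ modulo $G_t$. So nodes in
different classes modulo $G_t$ are independent. This applies in particular to
the parents of any node.

For odd $B$ and $|\xi|\le1/2$, the discrete Fourier expansion on
$a\in\{0,\ldots,B-1\}$ reads
\begin{equation}\label{eq.dft}
e(\xi a/B)=\sum_{|\mu|<B/2}c_\mu(\xi)\,e(-\mu a/B),\qquad
|c_\mu(\xi)|^2=\frac{\sin^2\pi\xi}{B^2\sin^2(\pi(\xi+\mu)/B)} ,
\end{equation}
with $c_0(0)=1$. The numbers $|c_\mu(\xi)|^2$ sum to $1$.

We use them to define a branching process. Start with one particle of frequency
$\xi$ at level $t$. For $r=t,\ldots,1$, each particle at level $r$ has $A_r$
children at level $r-1$. If the particle has frequency $\zeta$, each child
independently draws $\mu$ with probability $|c_\mu(\zeta)|^2$, taken for
$B=B_r$, and receives frequency $(\zeta+\mu)/B_r$. All frequencies stay in
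$[-1/2,1/2]$. Let $M_r$ be the sum of the draws made at level $r$.

\begin{claim}\label{cl.pair}
Let $0\le t\le J$, let $v$ be a node, and let $d$ be a multiple of $h_0$. Up to
negligible errors:

{\rm(a)} $|\E\,e(\xi y_t(v)-\xi'y_t(v-d))|\le\exp(-b^3\|\xi-\xi'\|^2/8)$ for all
real $\xi,\xi'$;

{\rm(b)} $\E\,e(\xi y_t(v)-\xi y_t(v-d))
=\E\,e\bigl(-d\sum_{r=1}^tM_r/(h_{r-1}B_r)\bigr)$ for $|\xi|\le1/2$.
\end{claim}

\begin{proof}
The modulus in (a) depends only on $\xi,\xi'$ modulo $1$, so assume
$|\xi|,|\xi'|\le1/2$. Use the notation of (\ref{eq.front}). Since
$U\equiv\rho\pmod{hB}$, we have $-a/B\equiv(Y_{t-1}(w)-\rho)/(hB)$ modulo $1$.
Hence (\ref{eq.dft}) gives
\[
e\Bigl(\frac{\xi U}{hB}\Bigr)=\sum_\mu c_\mu(\xi)\,
e\Bigl(-\frac{\mu\rho}{hB}\Bigr)\,e\Bigl(\frac{\xi+\mu}B\,y_{t-1}(w)\Bigr).
\]
By (\ref{eq.front}), $y_t(v)$ is $\sum_wU(w,v)/(hB)$ minus a constant. The
parents of $v-d$ are the nodes $w-d$, and the pairs $(w,w-d)$ are independent
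for different $w$. So, up to a unimodular constant that equals $1$ when
$\xi=\xi'$, the expectation in (a) is the product over $w$ of
\begin{equation}\label{eq.factor}
\sum_{\mu,\mu'}c_\mu(\xi)\overline{c_{\mu'}(\xi')}\,
e\Bigl(\frac{\mu'(\rho-d)-\mu\rho}{hB}\Bigr)\,
\E\,e\Bigl(\frac{\xi+\mu}By_{t-1}(w)-\frac{\xi'+\mu'}By_{t-1}(w-d)\Bigr).
\end{equation}
Each of these factors has modulus at most $1$.

We prove (a) by induction, in the form
$\exp(-\Lambda_t\|\xi-\xi'\|^2)+\delta_t$. Here $\Lambda_0=b^3/4$ and
$\Lambda_t=\Lambda_{t-1}A_t/B_t^2$, so $\Lambda_t\ge b^3/8$ by (\ref{eq.crit}).
For $t=0$ the nodes $v$ and $v-d$ coincide, and $\delta_0=0$. For the inductive
step, choose an integer $m$ with $|\xi-\xi'+m|=\|\xi-\xi'\|$.

In the terms of (\ref{eq.factor}) with $\mu-\mu'\equiv m\pmod B$, the difference
of the two frequencies has distance $\|\xi-\xi'\|/B$ from the integers. The
coefficients of these terms have total modulus at most $1$, by Cauchy--Schwarz.
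In the remaining terms the distance is at least $1/(2B)$, and the coefficients
have total modulus at most $B$. Multiplying the $A$ factors proves the bound
with $\delta_t=O(b^3)(\delta_{t-1}+e^{-\Omega(b)})$. As $b^J\le n$, all
$\delta_t$ are negligible.

For (b), take $\xi=\xi'$ in (\ref{eq.factor}). By (a), the terms with
$\mu\ne\mu'$ are negligible. The others are
\[
\sum_\mu|c_\mu(\xi)|^2\,e\Bigl(-\frac{\mu d}{hB}\Bigr)\,
\E\,e\Bigl(\frac{\xi+\mu}B\bigl(y_{t-1}(w)-y_{t-1}(w-d)\bigr)\Bigr).
\]
This is the recursion satisfied by the right-hand side of (b), and both sides
equal $1$ for $t=0$. The error is multiplied by $O(b^2)$ per step and so remains
negligible.
\end{proof}

\begin{claim}\label{cl.branch}
Let $0\le j\le t<J$ and $0<|k|<B_{t+1}/2$. Start the branching process at level
$t$ with $\xi=k/B_{t+1}$, and put $M_{t+1}=k$. Then
\[
\Pr[\,B_i\mid D_i(M)\mbox{ for all }i\le j\,]\le
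\frac{2^{O(\lambda^2)}}{B_1\cdots B_j}.
\]
\end{claim}

\begin{proof}
Assume $j\ge1$. For $1\le r\le t$ let $W_r=A_r\sum\zeta^2$, the sum being over
the particles at level $r$. Define the {\em energy}
\[
E_r=W_r\Big/\prod_{q=r}^tA_q/B_{q+1}^2 .
\]
Both are known before the draws of level $r$. We have $E_t=k^2$, and
$E_r/2\le W_r\le2E_r$ by (\ref{eq.crit}). Since $|\zeta+\mu|\ge|\zeta|$, the
energy never decreases as $r$ decreases.

Call level $r$ {\em cold} if $E_r\le z/4$, {\em hot} if $E_r\ge b^{3/2}$, and
{\em warm} otherwise. The process meets cold, warm and hot levels in this order.
At a level that is not hot, all frequencies satisfy $|\zeta|\le1/4$. Then
$(\zeta+\mu)^2\ge\zeta^2+\mu^2/2$, and for $r>1$
\begin{equation}\label{eq.energy}
E_{r-1}\ge E_r+\tfrac14\sum\mu^2,
\end{equation}
the sum being over the draws of level $r$. Say that level $i$ {\em passes} if
$B_i\mid D_i(M)$.

{\em Cold levels.} If $c$ is the lowest cold level, then (\ref{eq.energy}) gives
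$\sum_{r>c}|M_r|\le z$. For $i>c$, the number $D_i(M)$ involves only these
$M_r$. By Lemma~\ref{lem.primes}, at most $z$ consecutive cold levels pass.

{\em Warm levels.} A child of a particle with frequency $\zeta$ draws $\mu\ne0$
with probability at least $4\zeta^2/\pi^2\ge\zeta^2/3$, by (\ref{eq.dft}). The
expected number of nonzero draws is thus at least $E_r/6$. By Chernoff's bound
there are at least $E_r/12$ of them, except with conditional probability
$\exp(-E_r/48)\le b^{-3}$. When there are, (\ref{eq.energy}) multiplies the
energy by at least $1+1/48$. This can happen at no more than $w_0=O(\lambda)$
warm levels. Hence, for $x\ge0$,
\begin{equation}\label{eq.warm}
\Pr[\,\mbox{at least }w_0+x\mbox{ levels are warm}\,]
\le2^{w_0+x}b^{-3x}\le2^{w_0}(2b)^{-2x}.
\end{equation}

{\em Hot levels.} Let $0<m<B=B_r$ and $\theta=m/B$. The sum
$\sum_\mu|c_\mu(\zeta)|^2e(\mu\theta)$ is the cyclic autocorrelation at lag $m$
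of the function $a\mapsto e(\zeta a/B)$. Its modulus is therefore
\[
|1-\theta+\theta e(\zeta)|=\bigl(1-4\theta(1-\theta)\sin^2\pi\zeta\bigr)^{1/2}
\le\exp(-4\zeta^2/B).
\]
So, conditionally on the higher levels,
$|\E\,e(\theta M_r)|\le\exp(-4W_r/B)\le\exp(-\sqrt b)$. Given the higher levels,
level $r$ passes for exactly one residue of $M_r$ modulo $B_r$. A hot level thus
passes with conditional probability at most $(1+1/\ell)/B_r$.

Let $i$ be the highest hot level, or $0$ if there is none. Given the draws above
level $i$, the levels $1,\ldots,\min(i,j)$ all pass with probability at most
$3/(B_1\cdots B_{\min(i,j)})$. If $i<j$ and the levels $i+1,\ldots,j$ all pass,
then at least $j-i-z$ of them are warm. Apply (\ref{eq.warm}) with
$x=j-i-z-w_0$ when this is nonnegative, and the bound $1$ otherwise. Since
$B_{i+1}\cdots B_j\le(2b)^{j-i}$, the probability in the claim, multiplied by
$B_1\cdots B_j$, is at most $3+3j\,2^{w_0}(2b)^{z+w_0}$. This is moderate.
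\end{proof}

\begin{claim}\label{cl.var}
Let $t<J$ and $B=B_{t+1}$. Let $g=\gcd(h_t,h_u)$, where $u$ is any later time,
in this epoch or not. Then
$\|\Av_{gB}\,\varepsilon_{t+1}\|_2^2\le2^{O(\lambda^2)}g/h_t$.
\end{claim}

\begin{proof}
The error $\varepsilon_{t+1}(v)$ is a function of $Y_t(v)-v$ modulo $B$, with
mean zero and modulus below $B$. It is therefore a combination of the characters
$e(\kappa(Y_t(v)-v)/B)$ with $\kappa\not\equiv0\pmod B$, and the coefficients
have total modulus at most $B^2$. So it suffices to bound, for each such
$\kappa$ and each $v$,
\[
\E\Bigl|\avg_{w\equiv v\ ({\rm mod}\ g)}e(\kappa Y_t(w)/B)\Bigr|^2
=\Bigl(\frac g{h_t}\Bigr)^2\sum_{w,w'}\E\,
e\bigl(\kappa(Y_t(w)-Y_t(w'))/B\bigr).
\]
Define $k$ by $k\equiv\kappa h_t\pmod B$ and $0<|k|<B/2$. If
$w\not\equiv w'\pmod{G_t}$, the two fronts are independent. The term is then
negligible, by Claim~\ref{cl.pair}(a) with $\xi=k/B$ and $\xi'=0$.

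Primes leave the queue in order. So the primes of the present epoch that divide
$h_t/g$ are $B_1,\ldots,B_j$ for some $0\le j\le t$. Put $Q=B_1\cdots B_j$. For
fixed $w$, the remaining nodes $w'$ are $w-d$ with
\[
d=x\,h_0B_{j+1}\cdots B_{t+1},\qquad x=0,\ldots,Q-1 .
\]
We have $Y_t(w)-Y_t(w-d)\equiv d\pmod{h_t}$ and $B\mid d$. Hence
\[
e\bigl(\kappa(Y_t(w)-Y_t(w-d))/B\bigr)=
e\Bigl(-\frac{kd}{h_tB}\Bigr)\,e\Bigl(\frac kB\bigl(y_t(w)-y_t(w-d)\bigr)\Bigr).
\]
By Claim~\ref{cl.pair}(b) with $M_{t+1}=k$, the expectation of this is, up to a
negligible error,
\[
\E\,e\Bigl(-d\sum_{r=1}^{t+1}\frac{M_r}{h_{r-1}B_r}\Bigr)=\E\,e(-xD/Q),
\qquad D=\sum_{r=1}^{t+1}M_rA_1\cdots A_{r-1}B_{r+1}\cdots B_{t+1}.
\]
Here we used $h_{r-1}B_r=h_0B_1\cdots B_r/(A_1\cdots A_{r-1})$. Summing over $x$
gives $Q\Pr[\,Q\mid D\,]$. Since $D\equiv A_1\cdots A_{i-1}D_i(M)\pmod{B_i}$,
this is moderate by Claim~\ref{cl.branch}. There are $h_t/g$ choices of $w$, and
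the claim follows.
\end{proof}

\subsection{A supply of hidden bits}

We return to global time and show that epochs do have smooth starts. For small
$\tau$ this happens only after a delay, which is why the early epochs are short.
Assume $n^{-1/3}\le\tau\le1/2$, and put $m^*=\frac43\log(1/\tau)/\log b$. Let
$t_0$ be the end of the first epoch by which at least $m^*$ ordinary steps have
been made.

By time $t_0$ at most $1.1m^*+1$ ordinary steps have been made. The number of
primes removed is at most $\frac{44}{45}\ell/\log b+O(\lambda)$. Hence $t_0$
exists, and only initial primes are removed up to time $t_0$. Also
$n/h_{t_0}\le2^{O(\lambda^2)}\tau^{-22/15}$, and so
\begin{equation}\label{eq.delay}
n\tau/h_{t_0}\le2^{O(\lambda^2)}\tau^{-1/2}.
\end{equation}

\begin{claim}\label{cl.coins}
Each epoch that begins at time $t_0$ or later has a smooth start, conditionally
on suitable information, outside an event of negligible probability that is
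determined by this information.
\end{claim}

\begin{proof}
We need a splitting property of binomial variables. Let $S$ have $k\ge\ell^3$
trials and success probability $\beta\le1/2$, and let
$\beta'\le\frac1{16}\min(1,k\beta/\ell^2)$. We assert that the law $P$ of $S$
is, apart from a remainder of negligible mass, a mixture of laws of the form
``constant plus a bit of mean $\beta'$''.

Let $s_0=\lceil\max(3k\beta/2,\ell^2)\rceil$. For $1\le s\le s_0$,
\[
\frac{P(s)}{P(s-1)}=\frac{(k-s+1)\beta}{s(1-\beta)}
\ge\frac18\min\Bigl(1,\frac{k\beta}{\ell^2}\Bigr)\ge\frac{\beta'}{1-\beta'} .
\]
Define $q(-1)=0$ and $(1-\beta')q(s)=P(s)-\beta'q(s-1)$ for $0\le s<s_0$. By
induction $0\le q(s)\le P(s)/(1-\beta')$, and also $\beta'q(s_0-1)\le P(s_0)$.
So the mixture with weights $q(s)$ is at most $P$, and equals $P$ below $s_0$.
The remainder has mass at most $\Pr[S\ge s_0]$, which is negligible by
Chernoff's bound. To {\em split} $S$ means to reveal, using auxiliary
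randomness, the mixture component that $S$ came from. If it came from the
remainder, the split fails and $S$ itself is revealed.

We now reveal the input gradually, maintaining the following state. At time $t$
each node is {\em charged} or {\em uncharged}. The count of an uncharged node is
known. The count of a charged node is a known number plus a hidden bit. Given
all that has been revealed, the hidden bits are independent with mean
\[
\beta_t=\min(1/16,\ \tau b^{3t/4}).
\]
At time $0$ the counts are independent binomial variables with at least $b^3$
trials, and we split each of them.

Consider step $t$, and write $h=h_{t-1}$ and $\beta=\beta_{t-1}$. The hidden bit
of a charged node occupies a known position of its chain, its {\em slot}, and
all other positions of that chain are known. So each new count is a known number
plus the sum of the hidden bits whose slots lie in the new chain. If a node
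receives at least $b/8$ hidden bits, split their sum with $\beta'=\beta_t$. This
is allowed because $b^{1/4}\ge128\ell^2$. The node is charged if the split
succeeds. If it receives fewer bits, reveal them. Everything done at a node
depends only on its parents and on its own auxiliary randomness.

We show by induction on $t$ that each node is uncharged with negligible
probability. We do so in two settings:
\begin{enumerate}
\item[(i)] for $t\le t_0$, without conditioning;
\item[(ii)] in an epoch with a smooth start, conditionally on what had been
revealed just before the preceding closing step.
\end{enumerate}
In both settings the states of the parents of a node are independent. In (i)
this holds because only initial primes have been removed, so that the parents
depend on disjoint sets of input positions. In both settings we also have
$|\Phi_t(v)-\alpha|\le1$ for an ordinary step, where $\alpha=A_t/B_t\ge b/2$. In
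(i) this is Claim~\ref{cl.basic}(b). In (ii) it holds for the conditional
expectation by Claim~\ref{cl.pair}(a), which makes each parent's front uniform
modulo $B_t$ up to a negligible error.

The front of a charged node is its slot with probability $1-\beta$, and its slot
plus $h$ with probability $\beta$. Thus, for every position $i$ in the chain of
a parent $w$,
\begin{align*}
\Pr[w\mbox{ is charged with slot }i]\ \ge\ &\Pr[Y_{t-1}(w)=i]
-\frac\beta{1-\beta}\Pr[Y_{t-1}(w)=i-h]\\
&-\Pr[w\mbox{ is uncharged and }Y_{t-1}(w)=i].
\end{align*}
Sum over the positions $i$ of chain $v$. In an ordinary step, the expected
number of hidden bits received by $v$ is at least
\[
\Phi_t(v)-\tfrac1{15}\Phi_t(v-h)-1\ge\alpha/2\ge b/4 .
\]
This number is a sum of independent indicators. It is therefore at least $b/8$,
except with probability $e^{-\Omega(b)}$, and the split then fails with
negligible probability. In a closing step a node receives the bits of all its
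charged parents, and the same conclusion is immediate. This completes the
induction.

Finally, $\beta_{t-1}=1/16$ for $t\ge t_0$. Suppose that all nodes are charged
just before a closing step $t\ge t_0$. Given the information revealed so far,
the new counts are independent, and each is a constant plus a sum of
$A_t\ge b^3$ hidden bits. This is a smooth start. Setting (i) provides it at
time $t_0$, and setting (ii) carries it from each epoch to the next. A union
bound over nodes and epochs proves the claim.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{theo.disp}}

Fix a time $u$. First let $n^{-1/3}\le\tau\le1/2$. We show that
\begin{equation}\label{eq.bulk}
\|Z_u-T\|_2\le2^{O(\lambda^2)}\tau^{-1/4}h_u .
\end{equation}
For $u\le t_0$ this follows from Claim~\ref{cl.basic}(a) with $g=h_u$, together
with (\ref{eq.delay}). For $u>t_0$ use (\ref{eq.lin}) with $s=t_0$. If its first
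term does not vanish, Claim~\ref{cl.basic}(a) bounds its norm by
\[
\sqrt{n\tau/h_s}\,\sqrt{h_sg_s}+2h_u .
\]
By Claims~\ref{cl.var} and \ref{cl.coins}, the term of index $t$ has norm at
most $2^{O(\lambda^2)}\sqrt{h_tg_t}$. There are at most $\ell$ terms, so
(\ref{eq.scale}) and (\ref{eq.delay}) give (\ref{eq.bulk}). By (\ref{eq.err}),
these values of $\tau$ contribute $2^{O(\lambda^2)}h_u$ to the integral in
(\ref{eq.int}).

Now let $\tau<n^{-1/3}$. Use (\ref{eq.lin}) with $s=0$, and bound every term
trivially. The first has modulus at most $2n\le4b^4h_0$, and the term of index
$t$ has modulus at most $2bh_t$. By (\ref{eq.scale}), every index that
contributes has $h_t\le2^{O(\lambda^2)}h_u^2$. Hence
$\err_u\le2^{O(\lambda^2)}h_u^2$ on every input. We also have $\err_u\le2T$.
Taking the geometric mean of these bounds gives
$\E\,\err_u\le2^{O(\lambda^2)}h_u\sqrt{n\tau}$. Since
$\int_0^{n^{-1/3}}\sqrt{n\tau}\,d\tau\le1$, these values of $\tau$ also
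contribute $2^{O(\lambda^2)}h_u$. The theorem follows from (\ref{eq.int}).
\hspace*{\fill}$\Box$

\subsection{The running time}

\begin{theorem}\label{theo.main}
There is a deterministic algorithm that, given $n$, runs in time
$2^{O((\log\log n)^2)}$ and outputs a sequence of $O(\log n\,(\log\log n)^2)$
increments ending in $1$. Shellsort with these increments makes
\[
O\bigl(n\log n\,(\log\log n)^2\bigr)
\]
comparisons and moves on average over the $n!$ input permutations.
\end{theorem}

\begin{proof}
The construction time follows from Lemmas~\ref{lem.inner} and \ref{lem.primes}.
There are $O(\ell/\lambda)$ steps, and each consists of $O(\lambda\log R)=O(\lambda^3)$
passes.

Before step $t\ge1$, every $h_t$-chain, viewed as a list of its own, is
$A_t$-sorted, because $A_th_t$ is a multiple of $h_{t-1}$. The sum of the
displacements of these lists, multiplied by $h_t$, is the total distance between
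the positions of the keys before and after the step. By (F2) this distance is at
most $F_{t-1}+F_t\le2F_{t-1}$. So by Lemma~\ref{lem.inner} the expected cost of
step $t$ is
\[
O\Bigl(\lambda\Bigl(n\log R+\frac{\E F_{t-1}}{h_tR}\Bigr)\Bigr).
\]
We have $h_{t-1}\le(2b)^4h_t$. By Theorem~\ref{theo.disp}, if the constant $C$
in the definition of $R$ is large enough, then $\E F_{t-1}\le nh_tR$. The step
thus costs $O(n\lambda^3)$. The same bound holds for step $0$, whose chains have
length at most $\lceil n/h_0\rceil\le R$. The total is $O(n\ell\lambda^2)$.
Insertion sort makes no more moves than comparisons, up to $O(n)$ per pass.
\end{proof}

We note how this compares with the known bounds.
\begin{enumerate}
\item Every comparison sort needs $\Omega(n\log n)$ comparisons on average. So
the sequence is optimal up to a factor $O((\log\log n)^2)$.
\item The construction takes time $o(n)$. Shellsort together with the
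computation of its increments is therefore a deterministic algorithm with
average running time $O(n\log n\,(\log\log n)^2)$.
\item The average lies below the worst-case bound
$\Omega(n(\log n/\log\log n)^2)$ of \cite{PPS92,Po93}. No analysis that is valid
for every input could have given it.
\end{enumerate}

\section{Conclusion}

Random increments are not needed to bring the average cost of Shellsort down to
$n(\log n)^{1+o(1)}$. The randomness of the input can be made to last through
all the passes, and only a small divisibility condition has to be secured by
search. Our constants are large, and the sequence is not meant for practical
use. Several questions remain.
\begin{enumerate}
\item Can an average of $O(n\log n)$ be reached by a deterministic
polynomial-time construction? We lose one factor $\log\log n$ because
Lemma~\ref{lem.inner} is a worst-case statement, and another because the bound
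in Theorem~\ref{theo.disp} is moderate rather than polylogarithmic.
\item Is there an efficiently computable {\em decreasing} sequence with average
cost $o(n\log^2n)$?
\item Do the increments $\lfloor\alpha^k\rfloor$ have average cost $O(n\log n)$
for almost every real $\alpha>1$?
\end{enumerate}

\end{document}
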